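\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmno}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{hypR}{Hypothesis R}
\newtheorem*{conjE}{Conjecture E}
\newtheorem*{conjF}{Conjecture F}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}[1]{\mathbf{E}_{#1}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPn}{\mathrm{BP}\langle n\rangle}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\BGL}{\mathrm{BGL}_1}
\newcommand{\BBGL}{\mathrm{B}^2\mathrm{GL}_1}
\newcommand{\mmod}{/\!\!/}

\title{Chromatic Thom spectra via Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

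\begin{document}

\begin{abstract}
Devalapurkar deduced from two conjectures that $\BPn$, $k(n)$, $k_\Z(n)$ and $\bo$ are Thom spectra over suitable ring spectra, and with a third that $\tmf$ is one. We give a simpler proof. The cohomology of the Thom spectrum is computed from one commutator in the Steenrod algebra and a bound on degrees. No multiplication on this Thom spectrum is used, so the conjectural retraction off the double loop space of a Moore space need only be a retraction of spaces. In the complex oriented cases, an explicit orientation replaces the uniqueness theorem for $\BPn$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Our goal is a simpler proof of \cite[Theorem A]{Dev}, which extends the following result to higher chromatic heights.

\begin{thmno}[Hopkins--Mahowald; see \cite{Mah79,CMT}]
There is a map $\Omega^2S^3\langle3\rangle\to\BGL(\Sph^\wedge_p)$ with Thom spectrum $H\Z_p$.
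\end{thmno}

At higher heights the sphere is replaced by one of the $\E1$-rings $R$ of Table \ref{main-table}. To describe the new base space, fix a prime $p$ and a height $n$, and put
\[ N=p^{n+1}. \]
A \emph{charming map} is a $p$-local map $\Omega^2S^{2N+1}\to S^{2N-1}$ that has degree $p$ on the bottom cell and is the connecting map of a fibration $S^{2N-1}\to BK\to\Omega S^{2N+1}$. Its fiber is $K=\Omega BK$. The definition in \cite{Dev} also asks for a cup-1 structure on $K$, which we do not need.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
Height & $0$ & $1$ & $2$ & $n$ & $n\ge1$ & $n\ge1$\\ \hline
$R$ & $\Sph^\wedge_p=T(0)$ & $A$ & $B$ & $T(n)$ & $y(n)$ & $y_\Z(n)$\\
$\Theta(R)$ & $H\Z_p$ & $\bo$ & $\tmf$ & $\BPn$ & $k(n)$ & $k_\Z(n)$
\end{tabular}
\caption{The base spectra and their targets.}\label{main-table}
\end{table}

\begin{thmA}[Devalapurkar]
Let $R$ be a base spectrum of height $n$, and let $K$ be the fiber of a charming map. Assume Conjectures D and E of \cite{Dev}. Then there is a map $\mu:K\to\BGL(R)$ such that $H_*(K^\mu;\FF_p)\cong H_*(\Theta(R);\FF_p)$ as Steenrod comodules. If $R\neq B$, or if Conjecture F holds, then $K^\mu\simeq\Theta(R)$ after $p$-completion.
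\end{thmA}

As in \cite[Section 5.2]{Dev}, $p=2$ when $R$ is $A$ or $B$, and $p$ is arbitrary otherwise.\footnote{At $p=3$, the column for $A$ is the column for $T(1)$. For $p\ge5$ it cannot hold: $P^1$ kills the bottom class of $A$, hence that of $K^\mu$, but not that of $\bo$.} The symbols $\BPn$, $k_\Z(n)$ and $k(n)$ denote quotients of $\BP$ with homotopy $\Z_p[v_1,\dots,v_n]$, $\Z_p[v_n]$ and $\FF_p[v_n]$, formed using some choice of generators $v_k$. No choice is fixed in \cite{Dev}, and our proof supplies one. We do not compare different choices. For $\BPn$ they give equivalent spectra if $p$ is odd or $n\le3$, and Lee lists the other cases as open \cite{AL,Lee}.

The proof in \cite{Dev} puts a cup-1 ring structure on a larger Thom spectrum. It then applies Steinberger's calculation of the Dyer--Lashof operations in the dual Steenrod algebra along a structured retraction, and ends by quoting uniqueness theorems. We keep its map $\mu$ and compute the cohomology from two observations.
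\begin{enumerate}
\item No Steenrod operation doubles the degree of a class in $\widetilde H^*K$. It follows that $H^*K^\mu$ is cyclic once the characteristic classes of $\mu$ generate $H^*K$.
\item Milnor's commutator formula shows that they do generate, provided they detect the $p^j$th powers of the bottom homology class. This can be checked on $\Omega S^{2N-1}$.
\end{enumerate}
Granting the uniqueness theorems quoted in \cite{Dev}, this finishes the cases of $\BPn$, $\bo$ and $\tmf$. However, those theorems do not cover $k(n)$ or $k_\Z(n)$, and Lee \cite{Lee} found an error in \cite{AL} whose repair does not reach $p=2$, $n\ge4$. We therefore treat the three complex oriented families by a direct orientation, and do not use \cite{AL}.

The closest earlier argument is that of Cohen, May and Taylor \cite{CMT}, who treat H-maps at height $0$ by evaluating Steenrod operations on the Thom class. Moving an operation across the Thom class, as in Proposition \ref{cyclic}, is familiar from Brown and Peterson \cite{BrP}. Adapting the generators $v_k$ to the problem is in the spirit of Hahn and Wilson \cite{HW}. For Thom spectrum models over a different base, $\MU$, see \cite{Cra}.

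\subsection{The conjectures}

Let $M=S^{2N-2}\cup_pe^{2N-1}$ and $F=\Omega^2\Sigma^2M$. Conjecture D says that the fibers of charming maps are all equivalent to the loops on Anick's space, and that one of them is a retract of $F$ compatibly with cup-1 structures. We use only this consequence.

\begin{hypR}
There are maps of spaces $s:K\to F$ and $r:F\to K$ with $rs\simeq\mathrm{id}$.
\end{hypR}

Let $X$ be Ravenel's $\E2$-ring $X(N-1)_{(p)}$. Put $R_0=R$ if $R$ is $A$ or $B$, and $R_0=X$ otherwise. Let $Z$ be the $\E3$-center of $R_0$; for $A$ and $B$ this means the center of the $\E2$-center. It is an $\E3$-ring over which $R_0$ is an $\E1$-algebra, and an $\E2$-algebra if $R_0=X$ \cite[Section 5.3]{HA}. The class $\sigma_n\in\pi_{2N-3}R_0$ is recalled in Section \ref{rings}.

\begin{conjE}
The class $\sigma_n$ lifts to a class in $\pi_{2N-3}Z$ that is killed by $p$.
\end{conjE}

\begin{conjF}
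A bounded below spectrum with homotopy groups finitely generated over $\Z_2$, and with the mod $2$ homology comodule of $\tmf$, is equivalent to $\tmf^\wedge_2$.
\end{conjF}

\subsection{Outline}

Section \ref{background} gives the criterion for cyclicity. Sections \ref{rings} and \ref{unstable} supply what we need about $R$ and $K$. Section \ref{proof} proves Theorem A.

\subsection*{Conventions}

Spectra are $p$-completed and spaces are $p$-local. Homology has coefficients in $\FF_p$, and $\St$ is the Steenrod algebra. A bar denotes conjugation, and $\doteq$ denotes equality up to a nonzero scalar. We write $U$ for the generator of $H^0$ of any of our spectra, and call a map \emph{unital} if it preserves $U$.

At $p=2$, the symbols $\xi_k$ and $\tau_k$ stand for Milnor's $\xi_k^2$ and $\xi_{k+1}$, and $P^i=\mathrm{Sq}^{2i}$. Let $Q_j$ and $P_{k,j}$ be the Milnor basis elements dual to $\tau_j$ and $\xi_k^{p^j}$, so that $P_{1,j}=P^{p^j}$. Milnor's product formula \cite{Mil} gives
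\begin{equation}\label{milnor}
Q_{k+j}=P_{k,j}Q_j-Q_jP_{k,j}.
\end{equation}

\section{Characteristic classes of Thom spectra}\label{background}

Let $R$ be a connective $\E1$-ring of finite type with $H^*R=\St U$, so that $H_*R$ is a subalgebra of $\St_*$. Let $Y$ be a simply connected space of finite type, and let $\mu:Y\to\BGL(R)$ be any map. The Thom spectrum $Y^\mu$ is a right $R$-module, and $U$ is represented by an $R$-module map $Y^\mu\to H\FF_p$. The Thom diagonal makes $H^*Y^\mu$ an $H^*Y$-module satisfying the Cartan formula. The restriction $H^*Y^\mu\to H^*R$ is onto, so the Serre spectral sequence collapses and
\begin{equation}\label{LH}
H^*Y^\mu\cong H^*Y\otimes H^*R
\end{equation}
as $H^*Y$-modules.

Call $\theta\in\St$ \emph{$R$-linear} if it annihilates the ideal of $\St_*$ generated by $H_{>0}R$. The $R$-linear operations form a subcoalgebra.

\begin{lemma}\label{classes}
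If $\theta$ is $R$-linear, then $\theta U=w(\theta)U$ for a unique $w(\theta)\in H^*Y$, natural in $Y$ and $R$. For $c\in\widetilde H^*Y$,
\[ \theta(cU)=(\theta c+\text{decomposables})\,U. \]
\end{lemma}

\begin{proof}
By the collapse, $H_*Y^\mu$ is free over $H_*R$ on a copy of $H_*Y$. The classes $cU$ are represented by $R$-module maps, so they annihilate $H_*Y^\mu\cdot H_{>0}R$. Counting dimensions, they form the whole annihilator. The class $\theta U$ lies in this annihilator because $U_*:H_*Y^\mu\to\St_*$ is $H_*R$-linear. Uniqueness follows from \eqref{LH} and implies naturality. The last claim is the Cartan formula.
\end{proof}

\begin{prop}\label{cyclic}
Suppose that
\begin{enumerate}
\item for $i>0$, every operation of degree at least $i$ vanishes on $H^iY$;
\item the classes $w(\theta)$ generate $H^*Y$ as an algebra.
\end{enumerate}
Then $H^*Y^\mu=\St U$.
\end{prop}

\begin{proof}
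Assume the claim below degree $d>0$, and work modulo $\St U$ in degree $d$. By \eqref{LH}, $H^dY^\mu$ is spanned by classes $c\cdot\theta U$. If $\theta$ has coproduct $\sum\theta'\otimes\theta''$, the Cartan formula gives
\[ c\cdot\theta U=\sum\pm\,\theta'\big((\overline{\theta''}c)\,U\big). \]
The terms with $|\theta'|>0$ lie in $\St U$ by induction. Hence $c\cdot\theta U\equiv\pm(\overline\theta c)U$, and it suffices to show that $cU\equiv0$ for $c\in H^dY$.

This is clear if $c=w(\theta)$. By (2), it remains to treat $c=c_1c_2$ with $0<|c_1|\le|c_2|$. By induction $c_2U=\theta U$ for some $\theta$ of degree $|c_2|$. Then $cU\equiv\pm(\overline\theta c_1)U$, which is zero by (1).
\end{proof}

\section{The base spectra}\label{rings}

\subsection{Homology}

The ring $X(m)$ is the Thom spectrum over $\Omega\SU(m)$, and $T(n)$ is the bottom summand of $X$ \cite[Section 6.5]{Rav}. The rings $y(n)$ and $y_\Z(n)$ are Thom spectra over $\Omega J_{p^n-1}(S^2)$ and its universal cover \cite{MRS,AKQ}. The rings $A$ and $B$ are Thom spectra over $\Omega S^5$ and over an extension of $\Omega S^{13}$ by $\Omega S^9$ \cite{Mah79,Dev2}.

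In each case $H_*R\subset H_*\Theta(R)\subset\St_*$, and $H^*\Theta(R)=\St\mmod\St_R$, as follows.
\[
\begin{array}{c|l|l}
R&\text{generators of }H_*R&\St_R\\ \hline
T(n)&\bar\xi_1,\dots,\bar\xi_n&E(Q_0,\dots,Q_n)\\
y_\Z(n)&\bar\xi_1,\dots,\bar\xi_n,\ \bar\tau_1,\dots,\bar\tau_{n-1}&E(Q_0,Q_n)\\
y(n)&\bar\xi_1,\dots,\bar\xi_n,\ \bar\tau_0,\dots,\bar\tau_{n-1}&E(Q_n)\\
A&\bar\xi_1^2&\St(1)\\
B&\bar\xi_1^4,\ \bar\xi_2^2&\St(2)
\end{array}
\]
The algebra $H_*\Theta(R)$ is obtained from $H_*R$ by adjoining $\bar\xi_k$ and $\bar\tau_k$ for all $k>n$. The algebra $\St_R$ is generated in degrees below $2N-2$. For $k>n$, the operations $Q_k$ and $P_{k,j}$ are $R$-linear. If $R$ is $T(n)$, $A$ or $B$, then every $Q_j$ is $R$-linear.

For $R_0=X$, the class $\sigma_n$ attaches the first $X$-module cell of $X(N)$ beyond the unit. For $A$ and $B$, it is a lift of $\eta$ on the unique cell of dimension $2N-4$.

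\begin{lemma}\label{bottom}
In $H^*(R_0/\sigma_n)$ we have $P_{n+1,0}U\ne0$.
\end{lemma}

\begin{proof}
The map $X/\sigma_n\to X(N)\to\MU$ is a homology isomorphism through degree $2N-2$, and $P_{n+1,0}U\neq0$ in $H^*\MU$.

For $A$ and $B$, the class in degree $2N-4$ has the form $\theta U$, and $\mathrm{Sq}^2\theta U\ne0$ in $H^*(R/\sigma_n)$. So the map $\St\mmod\St_R\to H^*(R/\sigma_n)$ is nonzero in degree $2N-2$. In that degree its source is spanned by $P_{n+1,0}$.
\end{proof}

\subsection{Ring maps}

Choose polynomial generators of $\pi_*\MU$: classes $v_k$ coming from $\BP$, and classes $z_i\in\pi_{2i}\MU$ for $i$ not of the form $p^k-1$. The mod $p$ Hurewicz images of the $v_k$ vanish, and those of the $z_i$ are indecomposable. The map $X\to\MU$ is $(2N-3)$-connected, so $z_i$ lifts to $X$ for $i\le N-2$. Let $\Sph[z_i]$ be the free $\E1$-ring on $z_i$.

\begin{lemma}\label{maps}
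There is an $\E1$-equivalence $T(n)\wedge\bigwedge_{i\le N-2}\Sph[z_i]\simeq X$. There are $\E1$-maps $X\to T(n)\to y_\Z(n)\to y(n)$, the first of which sends the $z_i$ to zero.
\end{lemma}

\begin{proof}
By \cite[Section 7]{BL}, $T(n)$ is an $\E1$-ring mapping to $\BP$, hence to $\MU$ \cite{CM}. Its $\E1$-cells have dimensions $d-1$, where $d$ is a positive degree occurring in $\mathrm{Tor}^{H_*T(n)}(\FF_p,\FF_p)$. So $d$ is a sum of distinct numbers $2p^i-1$ with $1\le i\le n$. In particular,
\[ 2<d<4p^n-2\le2N-2\qquad\text{and}\qquad d\ne2p^n. \]

The upper bound lets us lift $T(n)\to\MU$ to $X$. Since $X$ is an $\E2$-ring, we can multiply this lift with the maps $\Sph[z_i]\to X$ to get an $\E1$-map. It sends polynomial generators to polynomial generators in homology, so it is an equivalence. Augmenting each $\Sph[z_i]$ gives $X\to T(n)$.

The obstructions to an $\E1$-map $T(n)\to y_\Z(n)$ lie in the groups $\pi_{d-2}\,y_\Z(n)$. In stems below $2N-3$, the Adams $E_2$-page of $y_\Z(n)$ is $\mathrm{Ext}_{E(Q_0,Q_n)}(\FF_p,\FF_p)=\FF_p[v_0,v_n]$. Since $d-2$ is not a multiple of $2p^n-2$, these groups vanish. The last map comes from the covering of loop spaces.
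\end{proof}

\section{Some unstable homotopy theory}\label{unstable}

From now on we assume Hypothesis R.

\subsection{Weights}

Let $a\in H_{2N-2}F$ and $b\in H_{2N-1}F$ be the bottom classes, with $\beta b=a$. Snaith's splitting \cite{Sna} grades $H_*F$ by weight, and Steenrod operations preserve weight. The summand of weight $m$ is $\mathrm{Conf}_m(\mathbf R^2)_+\wedge_{\Sigma_m}M^{\wedge m}$, and $\mathrm{Conf}_m(\mathbf R^2)/\Sigma_m$ has homotopy dimension $m-1$. Therefore
\begin{equation}\label{weight}
\text{weight $m$ lies in degrees from $(2N-2)m$ to $2Nm-1$,}
\end{equation}
and in the lowest of these degrees it is spanned by $a^m$.

\begin{lemma}\label{short}
For $i>0$, every operation of degree at least $i$ vanishes on $H^iK$.
\end{lemma}

\begin{proof}
This holds for $F$ by \eqref{weight}, since $2Nm-1<2(2N-2)m$. The map $s^*$ is onto.
\end{proof}

\subsection{Fibers of charming maps}

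Recall from \cite[Part III]{CLM} that $H_*\Omega^2S^{2N+1}$ is generated by primitives $x_k$, for $k>n$, and $y_k=\beta x_k$, for $k>n+1$, where $|x_k|=2p^k-1$. At odd primes it is free graded commutative on these classes. At $p=2$ it is polynomial on the $x_k$, and $y_k=x_{k-1}^2$. The primitives have basis the $x_k$ and the $y_k^{p^j}$. Moreover $P^1_*y_{k+1}\doteq y_k^p$, which with \eqref{milnor} gives
\begin{equation}\label{base}
Q_jx_{k+j}\doteq y_k^{p^j}\qquad(k>n+1).
\end{equation}

There is a fibration of loop spaces $\Omega S^{2N-1}\to K\to\Omega^2S^{2N+1}$. Write $H_*\Omega S^{2N-1}=\FF_p[y]$, with $|y|=2N-2$.

\begin{prop}\label{fiber}
\begin{enumerate}
\item[(a)] Additively, $H_*K\cong\FF_p[y]\otimes H_*\Omega^2S^{2N+1}$. Its primitives have a basis consisting of the $y^{p^j}$ and lifts of the $x_k$ and $y_k^{p^j}$. So $H^*K$ has one algebra generator in each of the degrees $2p^k-1$ and $p^j(2p^k-2)$, for $k>n$ and $j\ge0$, and no others.
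\item[(b)] Writing $x_k$ also for its primitive lift, $Q_jx_{n+1+j}\doteq y^{p^j}$ for all $j\ge0$.
\item[(c)] $s_*(y^{p^j})\doteq a^{p^j}$ for all $j\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The homology Serre spectral sequence is one of Hopf algebras. A first nonzero differential would therefore take a generator of the base to some $y^{p^j}$. Degrees allow only the transgression of $x_{n+1}$, and this is $py=0$. So the spectral sequence collapses.

By Lemma \ref{short}, $p$th powers vanish in $\widetilde H^*K$. Hence lifts of the generators of the divided power algebra $H^*\Omega S^{2N-1}$ define a map of algebras. Thus $H^*K$ is the tensor product of the cohomology algebras of base and fiber. Dualizing indecomposables gives (a).

(b) The case $j=0$ follows from $\beta b=a$, since $s_*$ is injective.

By \eqref{weight} and $N\ge p$, the group $H_{p(2N-2)}F$ is spanned by $a^p$. So $s_*y^p\doteq a^p$ and $r_*a^p\doteq y^p$. Let $e\in H_{2Np-1}F$ be the primitive obtained by applying the Dyer--Lashof operation of a double loop space to $b$. Then $P^1_*\beta e\doteq a^p$. Indeed, this can be checked in $\Omega^\infty\Sigma^\infty M$, where it is a Nishida relation \cite[Part I]{CLM}.

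Thus $z=r_*\beta e$ is a primitive with $P^1_*z\doteq y^p$, and by (a) it is a lift of a nonzero multiple of $y_{n+2}$. By \eqref{weight}, $s_*z$ lies in weights at least $p$. So no operation takes $z$ to a nonzero class of degree below $|y^p|$.

Now let $j\ge1$, $q=p^{j-1}$ and $x=x_{n+1+j}$. By (a) and \eqref{base}, $Q_{j-1}x\doteq z^q$. Also $P^q_*x=0$, as there are no primitives in its degree. So \eqref{milnor} and the Cartan formula give
\[ Q_jx\doteq P^q_*(z^q)=(P^1_*z)^q\doteq y^{p^j}. \]

(c) The class $s_*x_{n+1+j}$ has degree $2Np^j-1$, so it lies in weights at least $p^j$. By (b), so does $s_*(y^{p^j})$. The latter is nonzero and has degree $(2N-2)p^j$, so \eqref{weight} forces it to be a multiple of $a^{p^j}$.
\end{proof}

\section{Chromatic Thom spectra}\label{proof}

\subsection{The proof of Theorem A}

\subsubsection*{Step 1: the map}

This is the construction of \cite{Dev}. By Conjecture E, a lift of $\sigma_n$ defines a map $M\to\BGL(Z)$. The target is a double loop space, so this extends to a double loop map $\phi:F\to\BGL(Z)$. Using Lemma \ref{maps}, let $\mu$ be the composite
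\[ K\xrightarrow{s}F\xrightarrow{\phi}\BGL(Z)\to\BGL(R_0)\to\BGL(R). \]

\subsubsection*{Step 2: cohomology}

First let $R$ be $T(n)$, $A$ or $B$. Put $q_j=w(Q_j)$, and put $w_{k,j}=w(P_{k,j})$ for $k>n$. We claim that
\begin{equation}\label{seed}
\langle w_{n+1,j},\,y^{p^j}\rangle\ne0\qquad(j\ge0).
\end{equation}
By Proposition \ref{fiber}(c), it suffices to show that the corresponding class on $F$ is nonzero when restricted along the loop map $\Omega S^{2N-1}\to F$ extending the bottom cell.

Let $W$ be the Thom spectrum over $R_0$ of this restriction. It is the smash product over $Z$ of two $\E1$-$Z$-algebras, so it is a ring spectrum. It receives a unital map from $R_0/\sigma_n$, so $P_{n+1,0}U\ne0$ in $H^*W$ by Lemma \ref{bottom}. The multiplication $W^{\wedge p^j}\to W$ pulls $P_{n+1,j}U$ back to a class with component $(P_{n+1,0}U)^{\otimes p^j}$. Hence $P_{n+1,j}U$ is nonzero in $H^*W$, and therefore in $H^*(W\wedge_{R_0}R)$. This proves \eqref{seed}.

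Next, apply \eqref{milnor} to $U\in H^*K^\mu$. Lemma \ref{classes} gives $q_{k+j}\equiv P_{k,j}q_j-Q_jw_{k,j}$ modulo decomposables. The first term vanishes by Lemma \ref{short}, so
\begin{equation}\label{hop}
q_{k+j}\equiv-Q_jw_{k,j}\pmod{\text{decomposables}}\qquad(k>n,\ j\ge0).
\end{equation}
Take $k=n+1$. By \eqref{seed} and Proposition \ref{fiber}(b), the right side is nonzero on the primitive $x_{n+1+j}$. So $q_k$ is indecomposable for every $k>n$. Since $Q_j$ preserves decomposables, \eqref{hop} then shows that every $w_{k,j}$ is indecomposable. By Proposition \ref{fiber}(a), the classes $q_k$ and $w_{k,j}$ with $k>n$ generate $H^*K$.

For $R=y(n)$ or $y_\Z(n)$, these same classes are the characteristic classes of $Q_k$ and $P_{k,j}$, by naturality along $T(n)\to R$. So in every case Proposition \ref{cyclic} gives $H^*K^\mu=\St U$.

Below degree $2N-2$ we have $H^*K^\mu\cong H^*R$, so the generators of $\St_R$ kill $U$. We obtain a surjection
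\[ H^*\Theta(R)=\St\mmod\St_R\longrightarrow H^*K^\mu. \]
By \eqref{LH} and Proposition \ref{fiber}(a), the two sides have the same dimension in each degree. The map is thus an isomorphism, and its dual is the required isomorphism of comodules.

\subsubsection*{Step 3: homotopy type}

Adams and Priddy proved that a $2$-complete spectrum of finite type with the cohomology of $\bo$, as an $\St$-module, is equivalent to $\bo^\wedge_2$ \cite[Theorem 1.1]{AP}. As in \cite{Dev}, this settles $R=A$, and Conjecture F settles $R=B$.

Now let $R_0=X$. We construct a unital map $K^\mu\to\Theta(R)$. By Step 2 it is then an isomorphism on cohomology, hence an equivalence.

\smallskip
\emph{(i) Passing to $\MU$.} Let $\Theta_0$ be the quotient of $\MU$ by all the $z_i$, together with $v_1,\dots,v_{n-1}$ if $R=y_\Z(n)$, or with $p,v_1,\dots,v_{n-1}$ if $R=y(n)$. Every $\MU/u$ with $u\in\pi_*\MU$ admits an $\E1$-$\MU$-algebra structure \cite[Section 3]{Ang}; for $u=0$, take the square-zero one. So $\Theta_0$ admits one too. The construction in Lemma \ref{maps} gives
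\[ \MU\wedge_XR\simeq(\MU\wedge_{T(n)}R)\wedge_{\MU}\MU/(z_i:i\le N-2). \]
The first factor maps unitally to $\Theta_0$. For $R=T(n)$ this is clear. Otherwise its $\MU$-cells have dimension at most $\sum_{i<n}(2p^i-1)\le2p^n-2$, while $\pi_i\Theta_0=0$ for $0<i<2p^n-2$. Multiplying in $\Theta_0$, we get a unital $\MU$-module map $\MU\wedge_XR\to\Theta_0$.

\smallskip
\emph{(ii) Passing to even cells.} Put $G=\SU(N-1)$, and let $Z'$ be the center of the $\E2$-$\MU$-algebra $\MU\wedge X$. By the Thom isomorphism, this algebra is $\MU\wedge\Omega G_+$. Its enveloping algebra is $\MU\wedge LG_+$, where $LG$ is the free loop group, and $\Omega G=LG/G$. Taking endomorphisms gives $Z'\simeq(\MU\wedge X)^{hG}$; compare \cite{Kla}. Since $BG$ has even cells, $\pi_*Z'$ is even.

The universal property of $Z'$ factors $Z\to X\to\MU$ as an $\E3$-map $Z\to Z'$ followed by the $\E2$-map $Z'\to\MU\wedge X\to\MU$. The lift of $\sigma_n$ has odd degree, so it dies in $Z'$. Hence $M\to\BGL(Z')$ factors through the top cell $S^{2N-1}$. It follows that $F\to\BGL(\MU)$ factors through $\Omega g$ for some map
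\[ g:\Omega S^{2N+1}\to\BBGL(\MU). \]
For $j\le\infty$, let $J_j$ be the $2Nj$-skeleton of $\Omega S^{2N+1}$. Let $L_j$ be the Thom spectrum of $\Omega g$ over $\Omega J_j$, an $\E1$-$\MU$-algebra. By (i), there is a unital map
\begin{equation}\label{toL}
K^\mu\to L_\infty\wedge_XR\to L_\infty\wedge_{\MU}\Theta_0.
\end{equation}

\smallskip
\emph{(iii) The orientation.} We construct compatible algebra maps $L_j\to\Theta_j$, where $\Theta_j$ is the quotient of $\Theta_0$ by suitable generators $v_k$ with $N\le p^k\le Nj$. By \cite[Theorem 3.5]{AB}, an algebra map $L_j\to\Theta$ is a lift of $g|J_j$ along a fibration with fiber $\BGL(\Theta)$, whose boundary map is the unit $\pi_*\MU\to\pi_*\Theta$. So the obstruction to extending $L_{j-1}\to\Theta_{j-1}$ over $L_j$ lies in $\pi_{2Nj-2}\Theta_{j-1}$. Lift it to an element $u\in\Z_p[v_1,v_2,\dots]\subset\pi_*\MU$.

Suppose that $j$ is not a power of $p$. Choose $0<i<j$ with $\binom ji$ prime to $p$. The reduced diagonal and the James splitting give a stable map
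\[ \Omega S^{2N+1}\to\Omega S^{2N+1}\wedge\Omega S^{2N+1}\to S^{2Ni}\wedge S^{2N(j-i)}, \]
which is null on $J_{j-1}$ and has degree $\binom ji$ on the next cell. Compose it with a suitable unit multiple of $u\in\pi_{2Nj}\BBGL(\MU)$, and add the result to $g$. This cancels the obstruction, and we put $\Theta_j=\Theta_{j-1}$. These corrections, and their sum over all $j$, factor through the reduced diagonal, which becomes null after looping. So they do not change the homotopy class of $\Omega g$, and \eqref{toL} persists.

Suppose instead that $Nj=p^k$. Put $\Theta_j=\Theta_{j-1}\wedge_{\MU}\MU/u$, where the obstruction vanishes. We must check that $u$ can serve as $v_k$. There are unital maps
\[ K^\mu\to L_\infty\wedge_{\MU}\Theta_0\leftarrow L_j\wedge_{\MU}\Theta_0\to\Theta_j, \]
and the middle one is an isomorphism on cohomology in degree $2p^k-1$. By Step 2, $Q_kU\ne0$ in $H^*K^\mu$, so $Q_kU\ne0$ in $H^*\Theta_j$. But $Q_kU=0$ in $H^*\Theta_{j-1}$, where $v_k$ has not been killed. If $u$ lay in $(p,v_1,v_2,\dots)^2$, it would act on $\Theta_{j-1}$ with Adams filtration at least $2$. Then $H^*\Theta_j\to H^*\Theta_{j-1}$ would split over $\St$, a contradiction. So $u$ is a generator, and we rename it $v_k$.

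In the colimit, $\Theta_\infty=\Theta(R)$. Composing \eqref{toL} with the product of $L_\infty\to\Theta_\infty$ and $\Theta_0\to\Theta_\infty$ gives the required unital map. \qed

\subsection{Remark on the proof}

It matters that $s$ is only a map of spaces. At $p=2$ and $n\ge1$, it cannot preserve cup-1 structures. If it did, the image of $s_*$ would contain $b^2$ and the Browder bracket $[a,b]$, which are independent in $H_{4N-2}F$ \cite[Part III]{CLM}. But $H_{4N-2}K$ is one-dimensional by Proposition \ref{fiber}(a). This objection does not apply to Hypothesis R. We make no claim here about the truth of that hypothesis or of Conjectures E and F.

\end{document}
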